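\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oW}{\overline{W}}

\title{Limit Laws for the Difference between Leaf Averages and Vertex Averages in Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

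\begin{document}
\maketitle

\begin{abstract}
We study two differences in a random rooted tree: the average depth of a leaf minus the average depth of a vertex, and the average distance between leaves minus the average distance between vertices. Lundblad and Wagner showed that both are bounded in probability for critical Bienaym\'e--Galton--Watson trees with finite variance, and left their higher moments and limiting distributions open. We prove that the two differences converge jointly, with all moments, in every simply generated family of trees. In the critical case with finite variance, the first limit is a logistic distribution and the second is an explicit mixture of normal distributions. In all other cases both limits are zero. After a random normalisation, both differences are asymptotically normal for every offspring distribution. These results follow from a theorem on trees with prescribed degrees. For linear preferential attachment trees, we strengthen the known convergence in probability to almost sure convergence and a central limit theorem at the scale $\sqrt{(\log n)/n}$.
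\end{abstract}

\section{Introduction}

Adding up the depths of all vertices of a rooted tree gives its \emph{path length}, and adding up all pairwise distances gives its \emph{Wiener index}. If only leaves are counted, the sums are called the \emph{external path length} and the \emph{terminal Wiener index}. Each of the four sums becomes an average when it is divided by its number of terms. This paper is about the amount by which the averages over leaves exceed the averages over all vertices.

The question was raised by Lundblad and Wagner \cite{LW0,LW}. For conditioned Bienaym\'e--Galton--Watson trees with a critical, aperiodic offspring distribution of finite variance, they computed the limits of the first two moments of both differences. The differences are therefore bounded in probability, although the averages themselves have order $\sqrt n$. Finding all moments and the limiting distributions was posed as an open problem \cite[Remark 2.2]{LW}. For linear preferential attachment trees, they proved that the differences converge in $L^2$ to constants.

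We solve this problem, and we do so without assuming criticality, aperiodicity or finite variance. The differences converge, with all moments, for every simply generated family. When the limit for the depths is not constant, it is a logistic distribution. For heavy tails and in the condensation regime the limit is zero, and we determine the fluctuations around it. We also determine the fluctuations for linear preferential attachment trees.

The averages themselves are well understood. For Bienaym\'e--Galton--Watson trees with finite variance, their limits are functionals of a Brownian excursion, by work of Aldous \cite{Aldous} and Janson \cite{Janson03}. Marckert and Mokkadem \cite{MM} showed that leaves and vertices give the same limiting height process. At the next order, Th\'evenin \cite{Thevenin} described the fluctuations of the process that counts vertices of a given outdegree along a traversal of the tree, in terms of the excursion and an independent Brownian motion. This is the closest precursor of the normal mixtures below, but it concerns counts that are not weighted by distances. For increasing trees, limit laws for the path length and the Wiener index can be found in \cite{GM,MR,Neininger,Sulzbach}.

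The proofs in \cite{LW} use generating functions. We instead condition on the degrees and use a version of the bijection of Foata and Fuchs \cite{FF}, whose value for random trees was shown in \cite{ABDMM,BR}. Treating arbitrary offspring distributions by conditioning on the degrees is the strategy of \cite{ABHK,Marzouk}. Our moment computation is modelled on the permutation central limit theorem of Wald and Wolfowitz \cite{WW}.

Section~\ref{sec:results} introduces the models and states the results. Section~\ref{sec:outline} explains the method and provides the tools. Sections~\ref{sec:degrees}, \ref{sec:simply} and \ref{sec:increasing} treat trees with prescribed degrees, simply generated trees and increasing trees. We end with some remaining questions.

\section{Definitions and main results}\label{sec:results}

Let $T$ be a tree with root $o$, $n$ vertices and $\ell$ leaves (vertices without children). We write $h(v)=\dist(o,v)$ for the depth of $v$ and $d_v$ for its number of children. Let $P(T)$ and $P_E(T)$ be the sums of $h(v)$ over all vertices and over all leaves. Let $W(T)$ and $W_E(T)$ be the sums of $\dist(u,v)$ over unordered pairs of vertices and of leaves. The differences that we study are
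\[
D_P=\frac{P_E(T)}{\ell}-\frac{P(T)}{n},\qquad
D_W=\frac{W_E(T)}{\binom{\ell}{2}}-\frac{W(T)}{\binom n2}.
\]
As in \cite{LW}, the first quotient in $D_W$ is $0$ if $\ell=1$.

Their fluctuations are governed by the functions
\[
f_P(v)=h(v),\qquad f_W(v)=\frac2n\sum_u\dist(u,v).
\]
Let $V=V(T)$ be the $2\times2$ covariance matrix of $(f_P(U),f_W(U))$, where $T$ is fixed and $U$ is a uniformly random vertex. Its diagonal entries are denoted by $V_P$ and $V_W$. We also set
\[
\Sigma=\sum_v d_v(d_v-1),\qquad \Delta=\max_v d_v .
\]

The matrix $V$ has a continuous counterpart. Let $e$ be a normalised Brownian excursion, and let $d_e(s,t)=2e(s)+2e(t)-4\min_{[s\wedge t,s\vee t]}e$ be the distance in the tree coded by $2e$. Let $V_e$ be the covariance matrix, given $e$, of
\[
\Big(2e(U),\ 2\int_0^1 d_e(s,U)\,ds\Big),\qquad U\text{ uniform on }[0,1].
\]
With a standard normal vector $\mathbf N$ in $\R^2$ that is independent of $e$, define
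\begin{equation}\label{eq:Z}
(Z_P,Z_W)=V_e^{1/2}\,\mathbf N .
\end{equation}

A \textbf{simply generated tree} of size $n$ is a random ordered tree with $n$ vertices, chosen with probability proportional to $\prod_v\phi_{d_v}$. The weights $\phi_i\ge0$ are arbitrary, except that $\phi_0>0$ and $\phi_i>0$ for some $i\geq2$. We only consider sizes $n$ for which the total weight is positive. If the weights form a probability distribution, this is a \textbf{conditioned Bienaym\'e--Galton--Watson tree}.

Put $\Phi(t)=\sum_i\phi_it^i$. Let $t_0$ be the positive solution of $t\Phi'(t)=\Phi(t)<\infty$ if there is one, and the radius of convergence of $\Phi$ otherwise. By \cite[Theorems 7.1 and 7.11]{Janson12}, the numbers $\pi_i=\phi_it_0^i/\Phi(t_0)$ form a probability distribution with mean at most $1$, and the number $n_i$ of vertices with $i$ children satisfies
\begin{equation}\label{eq:lln}
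n_i/n\pto\pi_i\qquad\text{for every }i\ge0 .
\end{equation}
We always have $\pi_0>0$. We have $\pi_0<1$ whenever $\Phi$ has positive radius of convergence, in particular for all offspring distributions. For a critical offspring distribution, $\pi_i=\phi_i$. Define
\[
c=\begin{cases}\sigma^{-2}&\text{if $(\pi_i)$ has mean $1$ and variance $\sigma^2<\infty$},\\ 0&\text{otherwise},\end{cases}
\qquad\qquad \gamma=\sqrt{\frac{1-\pi_0}{\pi_0}-c}.
\]
By the Cauchy--Schwarz inequality, $\gamma$ is real, and it vanishes only if $(\pi_i)$ is supported on at most two points.

\begin{theorem}\label{thm:limit}
For every simply generated family, as $n\to\infty$,
\[
(D_P,D_W)\dto(c,2c)+\gamma\sqrt c\,(Z_P,Z_W),
\]
and all moments, including mixed moments, converge. The variable $Z_P$ has the logistic distribution
\[
\P(Z_P\le x)=\frac1{1+\exp(-\pi x)}.
\]
\end{theorem}

All limiting moments can be read off from the following formulas.

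\begin{corollary}\label{cor:moments}
The law of $(Z_P,Z_W)$ is symmetric about the origin and determined by its moments. For $k\geq1$, we have $\E Z_P^{2k}=(2^{2k}-2)|B_{2k}|$, where $B_{2k}$ is a Bernoulli number. More generally, take a uniformly random unrooted binary tree with $4k+1$ leaves, labelled $o$ and $x_i,y_i,z_{i1},z_{i2}$ for $1\le i\le k$. Give its edges independent exponential lengths of mean $1$, and put $\delta_i(z)=\dist(z,x_i)-\dist(z,y_i)$. Then
\[
\E(sZ_P+tZ_W)^{2k}=\frac{(2k-1)!!\,(8k-3)!!}{2^k\,(10k-3)!!}\;\E\prod_{i=1}^k\prod_{j=1}^2\big(s\,\delta_i(o)+2t\,\delta_i(z_{ij})\big).
\]
\end{corollary}

\begin{remark}
The case $k=1$ gives $\E Z_P^2=\frac13$, $\E Z_PZ_W=\frac2{15}$ and $\E Z_W^2=\frac4{15}$. The limiting second moments of $D_P$ and $D_W$ are thus $c^2+\frac13\gamma^2c$ and $4c^2+\frac4{15}\gamma^2c$. These are the values in \cite[Theorems 2.1 and 2.2]{LW}.
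\end{remark}

If $c=0$, the limit in Theorem~\ref{thm:limit} is zero. The next theorem describes the fluctuations in a form that needs no assumption on the offspring distribution, not even a domain of attraction.

\begin{theorem}\label{thm:clt}
For every simply generated family with $\pi_0<1$, and in particular for conditioned Bienaym\'e--Galton--Watson trees with any offspring distribution,
\[
\sqrt{\frac n{V_P}}\,(D_P-c)\dto\mathcal N(0,\gamma^2),\qquad
\sqrt{\frac n{V_W}}\,(D_W-2c)\dto\mathcal N(0,\gamma^2).
\]
Moreover, $\Sigma V_P/n^2$, $\Sigma V_W/n^2$ and their reciprocals are bounded in probability.
\end{theorem}

So if $\gamma>0$, both $D_P-c$ and $D_W-2c$ have the exact order $\sqrt{n/\Sigma}$ in probability.

The two theorems are derived from a result on \textbf{trees with prescribed degrees}. Fix non-negative integers $d_1,\dots,d_n$ with sum $n-1$, of which $\ell\ge2$ are zero. Let $T$ be uniformly random among the rooted trees on $[n]=\{1,\dots,n\}$ in which each $v$ has $d_v$ children. Define
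\[
a=\frac n{\sqrt\Sigma},\qquad \tau=\sqrt{\frac1\ell-\frac1n},\qquad \theta=\frac1{\tau\sqrt\Sigma},\qquad \eps=\frac{\theta\Delta}{\sqrt\Sigma}.
\]
Here $a\geq1$ is the scale of typical distances. We have $\Delta\le\sqrt{2\Sigma}$, and we will see that $\theta\le2$. Hence $\eps\to0$ as soon as $\theta\to0$ or $\Delta/\sqrt\Sigma\to0$. We write $\|X\|_r=(\E|X|^r)^{1/r}$.

\begin{theorem}\label{thm:degrees}
Let $T$ be a random tree with prescribed degrees.
\begin{enumerate}
\item[(a)] For every $r\ge1$, we have $\|D_P\|_r+\|D_W\|_r\le C_r\,a\tau$, where $C_r$ depends only on $r$.
\item[(b)] Consider degree sequences along which $\eps\to0$. Suppose that $\theta\to\theta_0$ and $V/a^2\dto V_\infty$, as can always be arranged by passing to a subsequence. Then, jointly with the convergence of $V/a^2$,
\[
\frac1{a\tau}\Big(D_P-\frac n\Sigma,\ D_W-\frac{2n}\Sigma\Big)\dto\sqrt{1-\theta_0^2}\;V_\infty^{1/2}\,\mathbf N,
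\]
where $\mathbf N$ is a standard normal vector independent of $V_\infty$.
\item[(c)] If $\Delta/\sqrt\Sigma\to0$, then $V/a^2\dto V_e$.
\end{enumerate}
\end{theorem}

Finally, \textbf{linear preferential attachment trees} $T_1\subset T_2\subset\cdots$ grow from a single root. Vertex $k+1$ becomes a child of $v\in T_k$ with probability proportional to $1+\alpha d_v$. The parameter is $\alpha=0$ for recursive trees, $\alpha=-1/d$ with an integer $d\geq 2$ for $d$-ary increasing trees, and $\alpha>0$ for generalised plane-oriented recursive trees. Put $c_\alpha=\frac1{(1+\alpha)(2+\alpha)}$. By \cite[Theorems 2.3 and 2.4]{LW}, $D_P\to c_\alpha$ and $D_W\to2c_\alpha$ in $L^2$.

\begin{theorem}\label{thm:pa}
For each of these values of $\alpha$, the trees $T_n$ satisfy $D_P\to c_\alpha$ and $D_W\to2c_\alpha$ almost surely. Moreover, with $N$ standard normal,
\[
\sqrt{\frac n{\log n}}\,\big(D_P-c_\alpha,\ D_W-2c_\alpha\big)\dto\frac{(N,2N)}{\sqrt{(1+\alpha)(3+\alpha)}},
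\]
all moments converge, and $\|D_W-2D_P\|_r=O(n^{-1/2})$ for every $r\geq1$.
\end{theorem}

\section{Proof outline and preliminaries}\label{sec:outline}

In this section and the next, $T$ is a random tree with prescribed degrees, and implied constants never depend on the degree sequence. The notation $X=O_*(x)$ means that $\|X\|_r=O(x)$ for every fixed $r\ge1$.

Both differences are essentially sums of distances against the signed weight
\[
\rho(v)=\frac{\mathbf 1_{\{d_v=0\}}}{\ell}-\frac1n,\qquad\text{for which}\qquad \sum_v\rho(v)=0,\quad\sum_v\rho(v)^2=\tau^2 .
\]
Their moments are therefore signed sums, over tuples of vertices, of expected products of distances. We compute all these expectations from one random word, using a different bijection for each tuple. The distances then depend only on a short prefix of the word, and all vertices outside the prefix are interchangeable. This symmetry turns the signed sums into polynomials in power sums of the weight, in which the cancellation is visible. Preferential attachment trees are treated separately, by martingales.

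A \emph{word} is a sequence $w=(w_1,\dots,w_{n-1})$ in which each $v\in[n]$ occurs $d_v$ times. Position $t$ is a \emph{repeat} if $w_t=w_s$ for some $s<t$. There are $\ell-1$ repeats $R_1<\dots<R_{\ell-1}$, and we set $R_m=n$ for $m\ge\ell$. The following lemma is the Foata--Fuchs bijection as presented in \cite{ABDMM}, with arbitrary target vertices in place of leaves.

\begin{lemma}\label{lem:code}
For each $\bv=(v_1,\dots,v_m)\in[n]^m$ there is a bijection $w\mapsto T(w,\bv)$ from words to trees with the prescribed degrees, with the following properties.
\begin{enumerate}
\item[(i)] The distances between $o,v_1,\dots,v_m$ in $T(w,\bv)$ are less than $R_m$. They depend only on the pattern of equalities among the entries of $(w_1,\dots,w_{R_m-1};v_1,\dots,v_m)$.
\item[(ii)] Suppose that $m\le\ell$ and that the $v_i$ are distinct and do not occur in $w$ before position $R_m$. Then the subtree spanned by $o,v_1,\dots,v_m$ has $R_m-1$ edges.
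\end{enumerate}
\end{lemma}

\begin{proof}
We go through the targets $v_1,\dots,v_m,1,2,\dots,n$ in this order, maintaining a current subtree that initially consists of the root. Targets that already lie in the current subtree are skipped.

To encode a tree, write down the path from the current subtree to the target, including its first vertex and excluding the target. Then add the path to the current subtree. Every edge contributes its parent vertex once, so the result is a word.

To decode a word, take $w_1$ as the root. For each target that is not skipped, read the next letter. Keep reading until the word ends or the following letter is a vertex of the current subtree, a letter already read, or the target. Add the path formed by the letters just read, followed by the target. By induction, the next unread letter always lies in the current subtree, and the number of letters read equals the number of its edges. So letters remain as long as vertices are missing, and we end with a tree on $[n]$ with the prescribed degrees. The two procedures are inverse to each other.

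A new path starts at position $1$ and at every repeat. The paths to $v_1,\dots,v_m$ therefore use only positions before $R_m$, and they are found by testing equalities among these letters and the $v_i$. This proves (i). Under the assumptions of (ii), the $i$-th path uses the letters up to position $R_i-1$, for each $i\le m$.
\end{proof}

From now on, $w$ is a uniformly random word. Tail bounds for depths like the first one below are known \cite{ABHK,Marzouk}. We include a short proof.

\begin{lemma}\label{lem:repeat}
For $x>0$, we have $\P(R_m>xa)\le C_m\exp(-x/C_m)$, where $C_m$ depends only on $m$. If $m<\ell$, then $\P(R_m\le xa)\le Cx^2/m$ with an absolute constant $C$. In particular, $h(v)$ and $\dist(u,v)$ are $O_*(a)$, uniformly in $u,v\in[n]$.
\end{lemma}

\begin{proof}
For $t\le n-1$, let $Y_t$ count the pairs $i<j\le t$ with $w_i=w_j$. Then
\[
\E Y_t=\binom t2\frac{\Sigma}{(n-1)(n-2)}.
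\]
Since $R_m\le t$ implies $Y_t\ge m$, Markov's inequality gives the second bound.

Distinguishing equal, overlapping and disjoint pairs, and using $\sum_vd_v(d_v-1)(d_v-2)\le\Sigma^{3/2}$, we find
\[
\E Y_t^2=O\big((t/a)^2+(t/a)^3+(t/a)^4\big).
\]
Let $t_1=\lceil a\rceil+1\le3a$. If $t_1\le n-1$, then $\E Y_{t_1}\ge\frac12$ and $\E Y_{t_1}^2=O(1)$. Hence $\P(R_1>t_1)\le1-\eta$ for an absolute constant $\eta>0$. This also holds if $t_1\ge n$, since $R_1\leq n$.

Delete one zero from the degree sequence. For $t\le n-1$, the probability $\P(R_1>t)$ is the $t$-th elementary symmetric polynomial of the remaining $n-1$ degrees, divided by $\binom{n-1}t$. By Maclaurin's inequality, $\P(R_1>t)^{1/t}$ is non-increasing. Thus $\P(R_1>jt_1)\le(1-\eta)^j$ for all integers $j\geq1$.

Finally, apply Lemma~\ref{lem:code}(ii) to $\min(m,\ell)$ distinct leaves. It shows that $R_m-1$ is at most the sum of their depths, and each depth is distributed as $R_1-1$. This gives the first bound. The last statement follows from Lemma~\ref{lem:code}(i).
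\end{proof}

We now come to the main tool. Fix $1\le k\le m$ and a function of at most polynomial growth on $(m+1)\times(m+1)$ matrices. Let $F(\bv)$ be its value at the matrix of distances in $T$ between $o,v_1,\dots,v_m$, divided by $a$. Let $g:[n]\to\R$ be deterministic, with $\sum_vg(v)=0$ and $|g|^2:=\sum_vg(v)^2\le1$. Put
\[
I=n^{k-m}\sum_{\bv\in[n]^m}g(v_1)\cdots g(v_k)\,\E F(\bv),\qquad \Gamma_m=\sum_{t<R_m}g(w_t).
\]
For a partition $\cP$ of $[k]$, define a random tuple $\mathbf U^{\cP}\in[n]^m$, independent of $T$ and $w$, by choosing one independent uniform vertex for each block of $\cP$ and for each index greater than $k$. We write $\cP\le\cQ$ if $\cP$ refines $\cQ$.

\begin{lemma}\label{lem:wick}
\begin{enumerate}
\item[(i)] We have $I=O(1+\|\Gamma_m\|_{2k}^k)$.
\item[(ii)] Suppose that $a/n\to0$, $\max_v|g(v)|\to0$, $\|\Gamma_m\|_r\to0$ for every $r$, and $\sum_{t<R_m}g(w_t)^2\pto0$. Then
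\[
I=|g|^k\sum_{\cQ}\sum_{\cP\le\cQ}(-1)^{|\cP|-k/2}\,\E F(\mathbf U^{\cP})+o(1),
\]
where $\cQ$ ranges over the partitions of $[k]$ into pairs. For odd $k$ the sum is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the prefix $w_1,\dots,w_{\min(R_m,n-1)}$. Let $A_0$ be the set of vertices that do not occur in it, and $A_1$ the set of those that occur exactly once. At most $m$ vertices remain, and they occupy at most $2m$ positions of the prefix. We partition $[n]$ into \emph{classes}: $A_0$, $A_1$, and a singleton for each remaining vertex.

Let $F_w(\bv)$ be the value of $F(\bv)$ in the tree $T(w,\bv)$, so that $\E F_w(\bv)=\E F(\bv)$ for each $\bv$. Define
\[
\Psi(v_1,\dots,v_k)=n^{k-m}\sum_{v_{k+1},\dots,v_m}\E\big(F_w(\bv)\,\big|\,R_m,A_0,A_1\big).
\]
Then $I=\E\sum_{v_1,\dots,v_k} g(v_1)\cdots g(v_k)\Psi(v_1,\dots,v_k)$. By Lemmas~\ref{lem:code} and~\ref{lem:repeat}, $|\Psi|\le M$ with $M=C(1+R_m/a)^C=O_*(1)$.

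Permuting the letters of $A_1$ within the prefix is a bijection on the words with given $R_m,A_0,A_1$. Permuting $A_0$ does not affect the prefix at all. By Lemma~\ref{lem:code}(i), $\Psi$ is therefore invariant under all permutations of $[n]$ that preserve every class.

The orbits of these permutations on $[n]^k$ are described by \emph{coloured partitions} $\cP$ of $[k]$. The blocks record which coordinates are equal, and the colour $A(B)$ of a block $B$ is the class of the common value. Let $\Psi(\cP)$ be the value of $\Psi$ on the orbit, or $0$ if there is no such tuple. Let $s(\cP)$ be the sum of $g(v_1)\cdots g(v_k)$ over the orbit, and put $p_j(A)=\sum_{v\in A}g(v)^j$. Then
\[
\prod_{B\in\cP}p_{|B|}(A(B))=\sum_{\cQ\ge\cP}s(\cQ),
\]
where only blocks of equal colour may be merged. M\"obius inversion yields
\begin{equation}\label{eq:expansion}
I=\E\sum_{\cQ}\Big(\sum_{\cP\le\cQ}\mu(\cP,\cQ)\Psi(\cP)\Big)\prod_{B\in\cQ}p_{|B|}(A(B)).
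\end{equation}
The number of terms and the values of the M\"obius function $\mu$ are bounded in terms of $m$.

For $j\ge2$, we have $|p_j(A)|\le\max_v|g(v)|^{j-2}\le1$. Moreover, $|p_1(A_1)-\Gamma_m|\le2m\max_v|g(v)|$. Since $g$ sums to zero, every class satisfies
\[
|p_1(A)|\le|\Gamma_m|+3m\max_v|g(v)|.
\]
Part (i) now follows from \eqref{eq:expansion} and the Cauchy--Schwarz inequality.

Under the assumptions of (ii), the same bounds and the assumption on $\sum_{t<R_m}g(w_t)^2$ show that $p_2(A_0)-|g|^2$ and all other power sums tend to $0$ in every $L^r$. Only partitions $\cQ$ into pairs of colour $A_0$ survive in \eqref{eq:expansion}. For these, $\mu(\cP,\cQ)=(-1)^{|\cP|-k/2}$. Given $w$, the vertices chosen for the blocks of $\cP$ in $\mathbf U^\cP$ are distinct and lie in $A_0$ with probability $1-O(R_m/n)$. Hence
\[
\E\Psi(\cP)=\E F(\mathbf U^\cP)+O\big(\E(MR_m)/n\big)=\E F(\mathbf U^\cP)+O(a/n),
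\]
which proves (ii).
\end{proof}

\begin{example}
The first moment shows the cancellation in its simplest form. In $T(w,(v))$, the depth of $v$ is $t-1$ if $v=w_t$ with $t<R_1$, and $R_1-1$ otherwise. Leaves do not occur in $w$, so $\rho(w_t)=-1/n$. As $\rho$ sums to zero,
\[
\E D_P=\sum_v\rho(v)\,\E h(v)=\frac1n\,\E\sum_{t<R_1}(R_1-t)=\frac1n\,\E\binom{R_1}2 .
\]
In particular, $\E D_P>0$ for every degree sequence.
\end{example}

\section{Trees with prescribed degrees}\label{sec:degrees}

In general, $\rho/\tau$ does not satisfy the assumptions of Lemma~\ref{lem:wick}(ii), because it is negative on every letter of $w$. We repair this by making it orthogonal to the degrees. Write $\langle f,g\rangle=\sum_vf(v)g(v)$, and put
\[
\bar d=1-\frac1n,\qquad b=\frac{\bar d}{\Sigma+\bar d},\qquad \rho^*(v)=\rho(v)+b(d_v-\bar d).
\]
Since $\sum_v\rho(v)d_v=-\bar d$ and $\sum_v(d_v-\bar d)^2=\Sigma+\bar d$, we have
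\begin{equation}\label{eq:orth}
\sum_v\rho^*(v)=\sum_vd_v\rho^*(v)=0,\qquad|\rho^*|^2=\tau^2-b\bar d .
\end{equation}
As $n\geq3$ and $\Sigma\ge2$, the last identity gives $\tau^2\Sigma\ge b\bar d\,\Sigma\geq\frac14$, that is, $\theta\le2$.

The identity $\sum_{v:d_v\ge1}(d_v-1)=\ell-1$ gives $\ell\le2(\ell-1)\le\Sigma\le\Delta\ell$. Hence $\tau^2\le1/\ell\le\Delta/\Sigma=\eps\tau$, and it follows that
\begin{equation}\label{eq:small}
\tau\le\eps,\qquad\frac1\ell\le\eps^2,\qquad\frac an=\theta\tau\le2\eps,\qquad\max_v|\rho^*(v)|\le2\eps\tau .
\end{equation}

\begin{lemma}\label{lem:g}
If $\eps\to0$, then $g=\rho^*/\tau$ satisfies the assumptions of Lemma~\ref{lem:wick}(ii) for every $m$, and $|g|^2=1-\theta^2+o(1)$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:orth} and \eqref{eq:small}, only the two conditions involving $w$ need proof. The values $g(w_t)$ are a sample without replacement from a population of size $n-1$, whose mean is zero by \eqref{eq:orth}. Since $d_{w_t}\ge1$, we have $g(w_t)\ge-1/(n\tau)\ge-2/a$. Therefore $\E|g(w_t)|\le4/a$, and $\E g(w_t)^2\le8\eps/a$ by \eqref{eq:small}. As $R_m/a$ is bounded in probability, $\sum_{t<R_m}g(w_t)^2\pto0$.

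Let $S_t=g(w_1)+\dots+g(w_t)$ and $r\ge2$. By \cite[Theorem 4]{Hoeffding}, $\E|S_t|^r$ is at most the corresponding moment for sampling with replacement. Rosenthal's inequality then gives $\|S_t\|_r=O(\sqrt{t\eps/a}+\eps)$. The same bound holds for $\max_{s\le t}|S_s|$. For $t\le(n-1)/2$, this is Doob's inequality for the martingale $S_s/(n-1-s)$, and a longer range splits into three ranges of at most this length. Distinguishing the events $(j-1)a<R_m\le ja$ and applying Lemma~\ref{lem:repeat}, we get
\[
\|\Gamma_m\|_r\le\sum_{j\ge1}\P\big(R_m>(j-1)a\big)^{1/(2r)}\,O\big(\sqrt{j\eps}+\eps\big)=O(\sqrt\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
(a) Put $\bar h=P(T)/n$, $\oW=2W(T)/n^2$ and $\oW_E=2W_E(T)/\ell^2$. By Lemma~\ref{lem:repeat}, $\bar h$ and $\oW$ are $O_*(a)$. We have $D_P=\langle\rho,f_P\rangle$ and
\[
D_W=\frac\ell{\ell-1}(\oW_E-\oW)+\frac{n-\ell}{(\ell-1)(n-1)}\oW,\qquad
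\oW_E-\oW=\langle\rho,f_W\rangle+\sum_{u,v}\rho(u)\rho(v)\dist(u,v).
\]
For $g=\rho/\tau$, we have $g(w_t)=-\theta/a$, so $\Gamma_m=O_*(1)$ for every $m$. Every integer moment of $\langle g,f_P\rangle/a$, of $\langle g,f_W\rangle/a$ and of $\sum_{u,v}g(u)g(v)\dist(u,v)/a$ is a sum of the form $I$. By Lemma~\ref{lem:wick}(i), these three variables are $O_*(1)$. The coefficient of $\oW$ above is at most $4\tau^2$, so
\begin{equation}\label{eq:linear}
D_W=\frac\ell{\ell-1}\langle\rho,f_W\rangle+O_*(a\tau^2),
\end{equation}
and (a) follows.

(b) For every vertex $u$,
\begin{equation}\label{eq:identity}
\sum_v(d_v-1)\dist(u,v)=h(u)-(n-1).
\end{equation}
For $u=o$, this holds because $\sum_vd_vh(v)=\sum_{v\ne o}(h(v)-1)$. The general case follows by moving the root to $u$, which raises $d_u$ by one, lowers $d_o$ by one and changes no other outdegree. From \eqref{eq:identity} we obtain
\[
\langle\rho^*,f_P\rangle=\langle\rho,f_P\rangle+b\big(\bar h-(n-1)\big),\qquad
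\langle\rho^*,f_W\rangle=\langle\rho,f_W\rangle+2b\big(\bar h+\oW-(n-1)\big).
\]
Here $b\le4\tau^2$, $b(n-1)=(1+O(1/\ell))\,n/\Sigma$ and $n/\Sigma=\theta a\tau$. From now on let $g=\rho^*/\tau$. By \eqref{eq:small} and \eqref{eq:linear}, the vector in (b) equals
\[
\mathbf X+O_*(\eps),\qquad\text{where }\mathbf X=a^{-1}\big(\langle g,f_P\rangle,\langle g,f_W\rangle\big).
\]
In particular, $\mathbf X=O_*(1)$.

Fix $s,t\in\R$. Put $f=(sf_P+tf_W)/a$, $X=\langle g,f\rangle$, $\hat V=V/a^2$ and $Q=(s,t)\hat V(s,t)^{\mathsf T}$. Thus $Q=\Var(f(U)\mid T)$. We claim that for every $k\geq1$ and every bounded Lipschitz function $\psi$,
\begin{equation}\label{eq:condmom}
\E\big(X^k\psi(\hat V)\big)=\E(N^k)\,|g|^k\,\E\big(Q^{k/2}\psi(\hat V)\big)+o(1),
\end{equation}
where $N$ is standard normal.

Each entry of $\hat V$ is the conditional expectation, given $T$, of a fixed quadratic polynomial in the rescaled distances between $o$ and four independent uniform vertices. So $\hat V=O_*(1)$, which justifies the remark on subsequences in (b). Let $\hat V_j$ be the average of these polynomials over $j$ independent quadruples. By Lemma~\ref{lem:repeat},
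\begin{equation}\label{eq:sample}
\|\hat V_j-\hat V\|_2=O(j^{-1/2}).
\end{equation}
It therefore suffices to prove \eqref{eq:condmom} with $\psi(\hat V_j)$ in place of $\psi(\hat V)$, for fixed $j$.

The left side then has the form $I$, with $m=2k+4j$ and
\[
F(\bv)=\psi(\hat V_j)\prod_{i=1}^k\frac{s\,h(v_i)+2t\dist(v_{k+i},v_i)}a,
\]
where $\hat V_j$ is computed from the last $4j$ coordinates. For this function,
\[
\E F(\mathbf U^\cP)=\E\Big(\psi(\hat V_j)\prod_{B\in\cP}\E\big(f(U)^{|B|}\,\big|\,T\big)\Big).
\]
We apply Lemma~\ref{lem:wick}(ii), as Lemma~\ref{lem:g} allows. In the sum over $\cP\le\cQ$, each pair of $\cQ$ is either kept or split, so it contributes the factor $\E(f(U)^2\mid T)-\E(f(U)\mid T)^2=Q$. The number of partitions into pairs is $\E(N^k)$. This proves \eqref{eq:condmom}.

Let $(\mathbf X_\infty,V_\infty)$ be a subsequential limit of $(\mathbf X,\hat V)$. All variables in \eqref{eq:condmom} are uniformly integrable. Hence, given $V_\infty$, the scalar product of $(s,t)$ and $\mathbf X_\infty$ has the moments of a centred normal variable with variance $(1-\theta_0^2)(s,t)V_\infty(s,t)^{\mathsf T}$. Normal distributions are determined by their moments. Taking all rational $s,t$ identifies the conditional law of $\mathbf X_\infty$ and proves (b).

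(c) We use a theorem of Marzouk \cite[Section 1.2]{Marzouk}: if $\Delta/\sqrt\Sigma\to0$, then for every $m$ the distances between the root and $m$ independent uniform vertices, divided by $a$, converge jointly in distribution to the $d_e$-distances between $0$ and $m$ independent uniform points of $[0,1]$. It is stated for ordered trees. This makes no difference, since each of our labelled trees has $\prod_vd_v!$ orderings. So $\hat V_j$ converges to its continuous analogue for every $j$. That analogue converges to $V_e$ as $j\to\infty$ by the law of large numbers, and \eqref{eq:sample} gives (c).
\end{proof}

In order to divide by $V_P$ and $V_W$, we need a lower bound for them.

\begin{lemma}\label{lem:lower}
Suppose that $\ell\to\infty$ and $\ell\le(1-\delta)n$ for a fixed $\delta>0$. Then $a^2/V_P$ and $a^2/V_W$ are bounded in probability.
\end{lemma}

\begin{proof}
Note that $a/n=\Sigma^{-1/2}\to0$. Let $f$ be $f_P$ or $f_W/2$. Take integers $2\le q\le m$ and independent uniform vertices $U_1,\dots,U_m$. Let $\mathcal E$ be the event that $|f(U_i)-f(U_1)|\le a/m$ for all $i\le q$. By Chebyshev's inequality applied given $T$,
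\[
\P\big(\Var(f(U)\mid T)\le ya^2\big)\le\P(\mathcal E)+2qm^2y .
\]
It is therefore enough to show that, for every fixed $q$,
\begin{equation}\label{eq:goal}
\limsup_{m\to\infty}\limsup_{n\to\infty}\P(\mathcal E)\le(1-\delta)^q+\frac1q .
\end{equation}
All limits below are taken in this order.

\emph{Step 1: a uniform composition.} With probability $1-O(m^2a/n)$, the $U_i$ are distinct and none is an ancestor of another. We work on this event. Let $J$ be the number of edges of the subtree spanned by $o,U_1,\dots,U_m$. Call a non-root vertex of this subtree a \emph{bead} if it has exactly one child in the subtree. Suppressing the beads leaves a reduced tree with between $m$ and $2m$ edges, each of which has a positive integer length. Order these edges by a fixed rule that does not use their lengths, beginning with those that end in $U_1,\dots,U_q$. List the beads edge by edge, from top to bottom.

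Condition on the labelled reduced tree, on this list, and on the subtrees of $T$ that hang off each vertex of the spanned subtree. Any choice of positive edge lengths with sum $J$ then determines a tree with the prescribed degrees, and different choices give different trees. So the lengths form a uniformly random composition of $J$. In a uniform composition of $J$ into $j\geq2$ parts, a given part takes any given value with probability at most
\begin{equation}\label{eq:atom}
\frac{j-1}{J-1}\le\frac jJ .
\end{equation}
Let $\lambda_i$ be the length of the edge that ends in $U_i$, let $x_i$ be its upper end, and put $\Lambda=\lambda_1+\dots+\lambda_q$.

\emph{Step 2: $\Lambda$ is not too small.} Realise $T$ as $T(w,(U_1,\dots,U_m))$. By Lemma~\ref{lem:code}(ii), $J=R_m-1$ with probability tending to $1$. So $J/a\pto\infty$ by the second bound of Lemma~\ref{lem:repeat}. By \eqref{eq:atom}, $\P(\lambda_1\le Ca/m\mid J)\le2Ca/J$ for every $C>0$. Hence
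\begin{equation}\label{eq:Lambda}
m\Lambda/a\pto\infty .
\end{equation}
We also need to bound $\P(\Lambda=q)$. Call a vertex \emph{light} if it has at most $n/m^2$ descendants, itself included. The numbers of descendants sum to $n(\bar h+1)$. So at most $m^2(\bar h+1)$ vertices are not light, and this is $o(n)$ in probability. There are at least $\delta n$ internal vertices, so at least $(\delta-o_p(1))n$ vertices have a light parent. A light parent of $U_i$ is a bead unless another $U_j$ descends from it, which has conditional probability at most $1/m$. Therefore
\begin{equation}\label{eq:minimal}
\limsup_{n\to\infty}\P(\Lambda=q)\le(1-\delta)^q+q/m .
\end{equation}

\emph{Step 3: varying the composition.} Let $K_i$ be the set of descendants of the child of $x_i$ in the direction of $U_i$. Put $K=K_1\cup\dots\cup K_q$, $\kappa=|K|/n$ and $B=\sum_{i\le q}h(U_i)$. The sets $K_1,\dots,K_m$ are disjoint and exchangeable, so $\E\kappa\le q/m$. Also $\E B=O(qa)$. By \eqref{eq:Lambda}, the quantity $\omega=2a/m+4\kappa B$ satisfies $\omega/\Lambda\pto0$.

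In addition to the conditioning of Step 1, fix all edge lengths other than $\lambda_1,\dots,\lambda_q$. This fixes $\Lambda$, $K$, $B$, $\omega$ and the tree outside $K$, while $(\lambda_1,\dots,\lambda_q)$ is a uniform composition of $\Lambda$. There are numbers $y_i$, not depending on this composition, such that
\begin{equation}\label{eq:approx}
|f(U_i)-\lambda_i-y_i|\le\kappa B\qquad(i\le q).
\end{equation}
For $f_P$, take $y_i=h(x_i)$. For $f_W/2$, we average $\dist(U_i,u)$ over $u$. If $u\notin K$, this distance is $\lambda_i+\dist(x_i,u)$. If $u\in K$, it is $\dist(U_i,u')+\dist(u',u)$, where $u'$ is the vertex of the spanned subtree nearest to $u$. The second term is fixed, and both $\dist(U_i,u')$ and $\lambda_i$ lie in $[0,B]$. This proves \eqref{eq:approx}.

Suppose that two compositions $\lambda,\lambda'$ both give rise to $\mathcal E$. By \eqref{eq:approx},
\[
|(\lambda_i-\lambda_i')-(\lambda_1-\lambda_1')|\le\omega\qquad(i\le q).
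\]
The integers $\lambda_i-\lambda_i'$ sum to zero. So $|\lambda_1-\lambda_1'|\le\omega$, and $\lambda=\lambda'$ if $\omega<1$. If $\omega<1$ and $\Lambda>q$, the conditional probability of $\mathcal E$ is thus at most $1/\binom{\Lambda-1}{q-1}\le1/q$. If $\omega\ge1$, at most $2\omega$ values of $\lambda_1$ are compatible with $\mathcal E$, and \eqref{eq:atom} bounds the conditional probability by $2q\omega/\Lambda$. Altogether,
\[
\P(\mathcal E)\le\P(\Lambda=q)+\frac1q+\E\min\Big(1,\frac{2q\omega}\Lambda\Big)+o(1).
\]
Together with \eqref{eq:minimal}, this gives \eqref{eq:goal}.
\end{proof}

\section{Simply generated trees}\label{sec:simply}

Given its degree counts $(n_i)$, a simply generated tree is uniform among the ordered trees with these counts. Up to labels and ordering, it is then a random tree with prescribed degrees. So we only need information on the degrees. The following facts are essentially known (compare \cite{ABHK,Janson12}), and we derive them from \eqref{eq:lln}.

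\begin{lemma}\label{lem:stat}
For every simply generated family, $\ell/n\pto\pi_0$, $n/\Sigma\pto c$ and $n/\ell=O_*(1)$. If $c>0$, then also $\Delta/\sqrt n\pto0$.
\end{lemma}

\begin{proof}
The first statement is part of \eqref{eq:lln}. By the cycle lemma, the probability of given counts $(n_i)$ with $\sum_in_i=n$ and $\sum_iin_i=n-1$ is proportional to
\begin{equation}\label{eq:counts}
\prod_i\phi_i^{n_i}/n_i! .
\end{equation}

Suppose that $c>0$. By \eqref{eq:counts}, the degree counts are those of $n$ independent variables with law $(\pi_i)$, conditioned to have sum $n-1$. By the local limit theorem for lattice distributions, the conditional law of any $\lceil n/2\rceil$ of these variables has a bounded density with respect to their unconditional law. Convergence in probability therefore carries over for each half of the sequence. The law of large numbers gives $\Sigma/n\pto\sigma^2$, and finite variance gives $\Delta/\sqrt n\pto0$.

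Suppose that $c=0$. If $(\pi_i)$ has infinite variance, then $\Sigma/n\pto\infty$ by \eqref{eq:lln}. If it has mean $\nu<1$, then \eqref{eq:lln} shows that for every $K$,
\[
\Sigma\ge K\sum_{v:d_v>K}d_v\ge K(1-\nu-o_p(1))n .
\]
So again $\Sigma/n\pto\infty$.

It remains to bound $n/\ell$. Fewer than $\ell$ vertices have two or more children, so $n_1>n-2\ell$. If $\phi_1=0$, this gives $n/\ell<2$. Otherwise, choose $k\ge2$ with $\phi_k>0$. Replace $k$ degrees equal to $1$ by one degree $k$ and $k-1$ zeros. This operation is injective on counts, and it multiplies \eqref{eq:counts} by at least
\[
\frac{\phi_k\phi_0^{k-1}}{\phi_1^k}\Big(\frac{n-2\ell-k}{\ell+k}\Big)^k\ge2,
\]
provided that $\ell\le2\delta n$, where $\delta>0$ is small and $n$ is large. Thus $\P(\ell=j)\le\frac12\P(\ell=j+k-1)$ for $j\le2\delta n$. By iteration, $\P(\ell\le\delta n)\le n2^{-\lfloor\delta n/k\rfloor}$, which proves $n/\ell=O_*(1)$.
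\end{proof}

By Lemma~\ref{lem:stat}, there are sets of degree sequences, of probability tending to $1$, on which the limits in the lemma hold uniformly. To prove convergence in distribution or boundedness in probability, it is enough to consider an arbitrary deterministic choice of degree sequences from these sets. Along such a choice,
\begin{equation}\label{eq:parameters}
n\tau^2\to\frac{1-\pi_0}{\pi_0},\qquad\frac{a^2}n=\frac n\Sigma\to c,\qquad n\tau^2(1-\theta^2)=n\tau^2-\frac n\Sigma\to\gamma^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
If $c=0$, then $a\tau\to0$ by \eqref{eq:parameters}, and Theorem~\ref{thm:degrees}(a) gives convergence to zero. If $c>0$, then $\Delta/\sqrt\Sigma\to0$, $\theta$ and $a\tau$ converge, and $a^2\tau^2(1-\theta^2)\to c\gamma^2$. Parts (b) and (c) of Theorem~\ref{thm:degrees} give the stated limit.

For the moments, note that $a\tau\le n/\ell$ if $\ell\ge2$, because $\Sigma\ge\ell$. If $\ell=1$, then $|D_P|,|D_W|\le n=n/\ell$. By Theorem~\ref{thm:degrees}(a) and Lemma~\ref{lem:stat}, both differences are $O_*(1)$. Hence all moments converge.

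It remains to identify $Z_P$. Given $e$, it is centred normal with variance $4\int_0^1(e-\int_0^1e)^2$. This functional is unchanged by cyclic shifts of time and by adding constants. Vervaat's theorem \cite{Vervaat} states that a Brownian bridge, shifted cyclically to start at its minimum and with the minimum subtracted, is a normalised excursion. We may therefore replace $e$ by a bridge. The integral then becomes Watson's statistic \cite{Watson}; see also \cite{BPY}. The coefficients of the bridge with respect to $\sqrt2\cos(2\pi kt)$ and $\sqrt2\sin(2\pi kt)$, $k\geq1$, are independent centred normal variables with variance $(2\pi k)^{-2}$. So the conditional variance is distributed as $\sum_{k\ge1}(N_k^2+\tilde N_k^2)/(\pi k)^2$, with independent standard normal $N_k,\tilde N_k$. Consequently
\[
\E\exp(\mathrm itZ_P)=\prod_{k\ge1}\Big(1+\frac{t^2}{\pi^2k^2}\Big)^{-1}=\frac t{\sinh t},
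\]
which is the characteristic function of the stated logistic distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Now the first limit in \eqref{eq:parameters} is positive. If $c=0$, then $\theta\to0$. If $c>0$, then $\theta$ converges and $\Delta/\sqrt\Sigma\to0$. In both cases $\eps\to0$. Also $(n/\Sigma-c)/(a\tau)\to0$: for $c=0$ this quotient equals $\theta$, and for $c>0$ its denominator has a positive limit.

The bound $V/a^2=O_*(1)$ and Lemma~\ref{lem:lower} give the last statement of the theorem. In particular, the diagonal entries of every subsequential limit $V_\infty$ are almost surely positive. Theorem~\ref{thm:degrees}(b) now yields
\[
\frac{D_P-c}{\tau\sqrt{V_P}}\dto\mathcal N(0,1-\theta_0^2),\qquad\frac{D_W-2c}{\tau\sqrt{V_W}}\dto\mathcal N(0,1-\theta_0^2).
\]
These limits do not depend on the subsequence. Multiplying by $\tau\sqrt n$ and using \eqref{eq:parameters} completes the proof.
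\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Symmetry is clear from \eqref{eq:Z}. The entries of $V_e$ are $O(\max e^2)$, and $\max e$ has Gaussian tails. So $(Z_P,Z_W)$ has a finite moment generating function near the origin, and its moments determine its law. The moments of $Z_P$ come from the Taylor series of $t/\sinh t$.

For the general formula, put $Q=(s,t)V_e(s,t)^{\mathsf T}$, so that $\E(sZ_P+tZ_W)^{2k}=(2k-1)!!\,\E Q^k$. A variance is half the mean square difference of two independent copies. Hence $2^k\E Q^k$ is the expectation of the product in the corollary, where $o=0$, the other $4k$ points are independent and uniform in $[0,1]$, and distances are measured by $d_e$.

By \cite[Section 4.3]{Aldous}, the tree spanned by these points has one of $(8k-3)!!$ binary shapes. For each shape, its $8k-1$ edge lengths $u_j$ have joint density $x\exp(-x^2/2)$, where $x=\sum_ju_j$. The integral of a monomial $\prod_ju_j^{r_j}$ of degree $2k$ against this density is
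\[
\frac{\prod_jr_j!}{(10k-2)!}\int_0^\infty x^{10k-1}\exp(-x^2/2)\,dx=\frac{\prod_jr_j!}{(10k-3)!!}.
\]
For independent exponential lengths, the expectation of the monomial is $\prod_jr_j!$. For each shape, our product is a homogeneous polynomial of degree $2k$ in the lengths. Summing over the shapes gives the formula.
\end{proof}

\section{Increasing trees}\label{sec:increasing}

In this section, implied constants may depend on $\alpha$. Put
\[
\beta=\frac1{1+\alpha},\qquad p=\frac{1+\alpha}{2+\alpha},\qquad q=1-p,\qquad S_k=(1+\alpha)k-\alpha .
\]
Then $c_\alpha=q^2/p$, and $S_k$ is the sum of the weights $1+\alpha d_v$ in $T_k$. Let $\ell_k$ and $\bar h_k$ be the number of leaves and the average depth of $T_k$. Let $H_k$ be the depth of the parent of vertex $k+1$, and let $I_k$ be the indicator that this parent is a leaf of $T_k$. For a function $f$ on the integers, put $\nabla f(x)=f(x+1)-f(x)$ and
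\[
\nu_k(f)=\frac1{S_k}\sum_{v\in T_k}(1+\alpha d_v)f(h(v)),\qquad
G_k(f)=\sum_{v\in T_k}\big(\mathbf 1_{\{d_v=0\}}-q(1+\alpha d_v)\big)f(h(v)).
\]
Thus $\nu_k$ is the conditional law of $H_k$ given $T_k$. Adding one vertex and using $p-q\alpha=q$, we find
\begin{align}
S_{k+1}\big(\nu_{k+1}(f)-\nu_k(f)\big)&=(1+\alpha)\big(f(H_k)-\nu_k(f)\big)+\nabla f(H_k),\label{eq:nu}\\
G_{k+1}(f)-G_k(f)&=(q-I_k)f(H_k)+p\nabla f(H_k).\label{eq:G}
\end{align}
We repeatedly use Burkholder's inequality in the form
\begin{equation}\label{eq:burk}
\Big\|\sum_k\xi_k\Big\|_r\le C_r\Big(\sum_k\|\xi_k\|_r^2\Big)^{1/2}\qquad(r\ge2)
\end{equation}
for martingale differences $\xi_k$. We first collect some estimates on depths, of which the first and the last are classical.

\begin{lemma}\label{lem:depth}
Let $m_k$ and $s_k$ be the mean and the variance of $\nu_k$. Then $H_k=\beta\log k+O_*(\sqrt{\log(k+1)})$, and each of $m_k$, $s_k$ and $\bar h_k$ equals $\beta\log k+O_*(1)$.
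\end{lemma}

\begin{proof}
Taking $f(x)=z^x$ in \eqref{eq:nu} gives $\E z^{H_k}=\prod_{j=2}^k(1+(z-1)/S_j)$. So $H_k$ is distributed as a sum of independent Bernoulli variables with total mean $\sum_{j=2}^k1/S_j=\beta\log k+O(1)$. This proves the first statement. Taking $f(x)=x$ and $f(x)=(x-m_k)^2$ gives
\begin{align*}
m_{k+1}-m_k&=\frac1{S_{k+1}}+\frac{(1+\alpha)(H_k-m_k)}{S_{k+1}},\\
s_{k+1}-s_k&=\frac1{S_{k+1}}+\frac{(1+\alpha)((H_k-m_k)^2-s_k)+2(H_k-m_k)}{S_{k+1}}-(m_{k+1}-m_k)^2 .
\end{align*}
In each line, the second term is a martingale difference of size $O_*(k^{-1}\log^2(k+1))$. The final square is $O_*(k^{-2}\log^2(k+1))$. The estimates for $m_k$ and $s_k$ follow from \eqref{eq:burk}. Finally, \eqref{eq:identity} with $u=o$ gives $S_km_k=(1+\alpha)k\bar h_k-\alpha(k-1)$, which yields the estimate for $\bar h_k$.
\end{proof}

The main step is the following martingale approximation.

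\begin{lemma}\label{lem:mart}
We have $\ell_n=pn+O_*(\sqrt n)$ and $\ell_n(D_P-c_\alpha)=M_n+O_*(\sqrt n)$, where $M_n=O_*(\sqrt{n\log n})$ and
\[
\frac{M_n}{\sqrt{n\log n}}\dto\mathcal N\Big(0,\frac{pq}{3+\alpha}\Big).
\]
\end{lemma}

\begin{proof}
Leaves have weight $1$, so $\E((q-I_k)f(H_k)\mid T_k)=-G_k(f)/S_k$. Hence the variables
\[
\xi_k(f)=(q-I_k)f(H_k)+G_k(f)/S_k
\]
are martingale differences, with $\|\xi_k(f)\|_r\le2\|f(H_k)\|_r$. Since $S_1=1$, solving \eqref{eq:G} gives, for $n\ge2$,
\begin{equation}\label{eq:solve}
G_n(f)=\sum_{k<n}b_{k,n}\big(\xi_k(f)+p\nabla f(H_k)\big),\qquad b_{k,n}=\prod_{j=k+1}^{n-1}\Big(1-\frac1{S_j}\Big).
\end{equation}
Here $0\le b_{k,n}\le1$ and $b_{k,n}=(k/n)^\beta(1+O(1/k))$. By induction, $\sum_{k<n}b_{k,n}=qS_n$. For $f=1$, \eqref{eq:burk} gives $G_n(1)=\ell_n-qS_n=O_*(\sqrt n)$, which is the first statement.

From now on let $f(x)=x-\beta\log n$ and $M_n=\sum_{k<n}b_{k,n}\xi_k(f)$, so that $G_n(f)=M_n+pqS_n$. By Lemma~\ref{lem:depth},
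\begin{equation}\label{eq:fH}
f(H_k)=O_*\big(\sqrt{\log n}+\log(n/k)\big)\qquad(k<n),
\end{equation}
and so $M_n=O_*(\sqrt{n\log n})$. Now $\ell_nD_P$ is the sum of $h(v)-\bar h_n$ over the leaves, and $\sum_v(1+\alpha d_v)(h(v)-\bar h_n)=\alpha(\bar h_n-n+1)$ by \eqref{eq:identity}. Therefore
\begin{align*}
\ell_nD_P&=G_n(f)-(\bar h_n-\beta\log n)G_n(1)+q\alpha(\bar h_n-n+1)\\
&=M_n+q\big(p(1+\alpha)-\alpha\big)n+O_*(\sqrt n).
\end{align*}
Since $p(1+\alpha)-\alpha=q$ and $c_\alpha\ell_n=q^2n+O_*(\sqrt n)$, the approximation follows.

For the limit law, we use $(q-I_k)^2=pq+(p-q)(I_k-q)$ to get
\[
\E\big(\xi_k(f)^2\mid T_k\big)=pq\,\nu_k(f^2)+(p-q)\frac{G_k(f^2)}{S_k}-\frac{G_k(f)^2}{S_k^2}.
\]
By Lemma~\ref{lem:depth}, $\nu_k(f^2)=s_k+(m_k-\beta\log n)^2=\beta\log n+O_*(1+\log^2(n/k))$. Since $\nabla(f^2)=2f+1$, the formulas \eqref{eq:burk}, \eqref{eq:solve} and \eqref{eq:fH} give, for $k<n$,
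\[
G_k(f)=O_*\big(\sqrt k\log n+k\big),\qquad G_k(f^2)=O_*\big(\sqrt k\log^2n+k\sqrt{\log n}+k\log(n/k)\big).
\]
Summing over $k$, we obtain
\[
\sum_{k<n}b_{k,n}^2\,\E\big(\xi_k(f)^2\mid T_k\big)=pq\beta\log n\sum_{k<n}b_{k,n}^2+O_*\big(n\sqrt{\log n}\big).
\]
Here $\beta\sum_{k<n}b_{k,n}^2\sim\beta n/(1+2\beta)=n/(3+\alpha)$. By \eqref{eq:fH}, $\sum_{k<n}\E\xi_k(f)^4=O(n\log^2n)$, which implies the Lindeberg condition. The martingale central limit theorem \cite[Corollary 3.1]{HH} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
By Lemma~\ref{lem:mart}, $\P(\ell_n<pn/2)$ decays faster than every power of $n$. Hence $n/\ell_n=O_*(1)$. Dividing the approximation in the lemma by $\ell_n$ gives $D_P-c_\alpha=O_*(\sqrt{(\log n)/n})$. It also gives the central limit theorem for $D_P$, with variance $q/(p(3+\alpha))=1/((1+\alpha)(3+\alpha))$.

We now compare $D_W$ with $2D_P$. For $2\le j\le n$, let $N_j$ and $L_j$ be the numbers of vertices and leaves in the subtree of $T_n$ rooted at $j$. In the step from $T_n$ to $T_{n+1}$, the quantity $Y=N_j-1+\beta$ increases by one with probability $Y/(n-1+\beta)$, and otherwise it stays the same. For a positive integer $r$, the expectation of $Y(Y+1)\cdots(Y+r-1)$ is thus multiplied by $1+r/(n-1+\beta)$. It follows that $N_j=O_*(n/j)$, uniformly in $j$.

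The total weight of a subtree depends only on its size. So, given $N_j$, the subtree rooted at $j$ is a preferential attachment tree of that size. By Lemma~\ref{lem:mart}, $L_j-pN_j=O_*(\sqrt{n/j})$, and hence
\[
\frac{L_j}{\ell_n}-\frac{N_j}n=\frac{L_j-pN_j}{\ell_n}-\frac{(\ell_n-pn)N_j}{n\ell_n}=O_*\big((nj)^{-1/2}\big),\qquad
\frac{L_j}{\ell_n}+\frac{N_j}n=O_*(1/j).
\]
Counting the paths through each edge gives $P=\sum_jN_j$, $P_E=\sum_jL_j$, $W=\sum_jN_j(n-N_j)$ and $W_E=\sum_jL_j(\ell_n-L_j)$. With $\oW=2W/n^2$ and $\oW_E=2W_E/\ell_n^2$ as before,
\[
\oW_E-\oW=2D_P-2\sum_{j=2}^n\Big(\frac{L_j}{\ell_n}-\frac{N_j}n\Big)\Big(\frac{L_j}{\ell_n}+\frac{N_j}n\Big)=2D_P+O_*(n^{-1/2}).
\]
Both $\oW$ and $\oW_E$ are at most $2n\bar h_n/\ell_n=O_*(\log n)$. So $D_W$ differs from $\oW_E-\oW$ by $O_*((\log n)/n)$. This proves $D_W-2D_P=O_*(n^{-1/2})$, and with it the joint limit law and the convergence of all moments.

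Finally, the fourth moments of $D_P-c_\alpha$ and $D_W-2c_\alpha$ are $O(n^{-2}\log^2n)$. They are summable, so the Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\section{Further extensions}

Lemma~\ref{lem:wick} applies to any function of polynomial growth of the distances between finitely many vertices. It should therefore give similar results for other averages, such as powers of distances or Steiner distances.

Two questions remain. First, the law of $Z_W$ is characterised by \eqref{eq:Z} and by Corollary~\ref{cor:moments}, but we have no closed form for its density. Second, Theorem~\ref{thm:degrees} gives only an upper bound when $\eps$ does not tend to zero. Among simply generated families, this can only happen if $\Phi$ has radius of convergence zero. For those families Theorem~\ref{thm:limit} shows that both differences tend to zero, but we have not determined their fluctuations in general.

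\end{document}
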